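\documentclass[preprint,amsmath,amssymb,aps,pra,nofootinbib]{revtex4-2}

\def\Hbar{\overline{\text H}}

\begin{document}

\title{Ultimate sensitivity of whispering-gallery and other mirror interference patterns of light neutral atoms to a small force}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Interference patterns of whispering-gallery and gravitational quantum states shift under a small force. Their sensitivity has so far been evaluated one geometry at a time. We determine, to within the factor $e/2\approx1.36$, the best sensitivity that any mirror profile can provide when atoms are lost in quantum reflection. Let $T$ be the flight time and $-b$ the imaginary part of the scattering length. For $N$ atoms in a collimated beam, and a detector whose resolution is no finer than $b$, the uncertainty of the acceleration cannot be smaller than $16\,b/(T^2\sqrt N)$, up to explicit corrections. This limit includes the information carried by annihilation on the mirror. A mirror made of three flat facets reaches $8e\,b/(T^2\sqrt N)$ for long flights, and with a coarse detector no arrangement of flat facets does better. If the beam divergence and the detector resolution are unrestricted, the limit is $8\,b_*/(T^2\sqrt N)$, where $b_*$ follows from the reflectivity curve. It is reached within $e/2$ for every mirror material. For the beam velocities and mirror lengths recently proposed for hydrogen and antihydrogen, two flat facets give an uncertainty 4 to 20 times below a floor that the proposed galleries cannot pass even with ideal detection. We also obtain the limit set by the lifetime of muonium.
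\end{abstract}

\maketitle

\section{Introduction}

A slow particle pressed against a mirror by gravity, or by the centrifugal force, occupies discrete quantum states. These Gravitational Quantum States (GQS) and Whispering Gallery States (WGS) have been observed with neutrons \cite{Nes2002,Nes2010}. For hydrogen (H), antihydrogen ($\Hbar$) and muonium (Mu), the mirror works by quantum reflection (QR) from the Casimir--Polder potential, and each reflection loses a fraction of the atoms \cite{Voronin2011,Dufour2013}.

Nesvizhevsky \emph{et al.} \cite{Source} proposed to measure small forces through the shifts of WGS and GQS interference patterns. Their method of optimization starts from a cylindrical or flat mirror, selects a number of bounces and of states by approximate rules, and then simulates the pattern. A magnetic shift of this kind has been measured with neutrons \cite{Schreiner}. For trapped $\Hbar$, the Fisher information has been computed for many bounces \cite{Crepin2019,Rousselle2022} and for a single bounce \cite{Guyomard1,Guyomard2}. The single bounce gives the best of these sensitivities. Its closed-form estimate, derived for a perfect mirror, grows without limit with the drop height and the velocity spread \cite{Guyomard2}. These works do not say how far the optimization can go, or which mirror shape is best.

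We answer both questions, to within a small constant factor. Let $\delta/\sqrt N$ be the statistical uncertainty of the acceleration when $N$ atoms enter the apparatus. For a collimated beam, a detector of finite resolution and a long flight time $T$, the optimum over mirror profiles satisfies
\begin{equation}
\frac{16\,b}{T^2}\;\lesssim\;\delta_{\rm opt}\;\lesssim\;\frac{8e\,b}{T^2}\quad ,
\label{eq:main}
\end{equation}
where $-b$ is the imaginary part of the scattering length of the mirror. The assumptions and the correction terms are given below. Neither the centrifugal acceleration nor the number of bounces appears in Eq.~(\ref{eq:main}).

Several ingredients are known. Losses limit the information on an optical phase \cite{Demkowicz2009,Escher2011}, and Fisher information obeys a continuity equation in wave scattering \cite{Hupfl2024}. The closest general result is a recent bound on the information per photon by the squared ratio of the perturbation to the absorption \cite{Nadarloo2026}. Our Eq.~(\ref{eq:balance}) is a time-dependent matter-wave counterpart of it. Such a bound does not apply directly to gravity, which also acts where nothing absorbs. Our additional step is to transfer the whole perturbation to the mirrors and the two ends of the apparatus, by passing to a falling frame, and then to optimize the frame. The trade-off between accumulated phase and exponential loss is familiar from multi-pass optics \cite{Birchall2017} and light-pulse interferometers \cite{Schach2025}. Interferometers that divide a wavefront with mirrors are classical, and have been proposed for neutrons \cite{Pokotilovski2013}. What is new is the limit for all mirror profiles, and the proof that simple schemes of this type come within $e/2$ of it.

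In Section~\ref{sec:method}, we define the class of experiments and derive the limit.

In Section~\ref{sec:schemes}, we describe mirrors that approach it.

In Sections~\ref{sec:H} and \ref{sec:Mu}, we compare these mirrors with the existing proposals for H, $\Hbar$ and Mu. All numbers are evaluations of closed formulas.

\section{A method to evaluate the ultimate sensitivity of WGS, GQS and other mirror experiments}
\label{sec:method}

\subsection{Characteristic parameters}

As in ref.~\cite{Source}, the longitudinal motion is classical. The distance along the beam is $vt$, with $0\le t\le T$, and the transverse coordinate $x$ is quantum. The acceleration has a known nominal value and an unknown uniform addition $\varepsilon$. We measure $x$ from a trajectory falling with the nominal acceleration, so that the additional potential is $m\varepsilon x$. The cylindrical mirror of a WGS experiment and the horizontal mirror of a GQS experiment are then both parabolas $x=X(t)$. We allow any function $X(t)$.

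In derivations we set $\hbar=m=1$. Transverse momenta, velocities and wave numbers then coincide, and $\sqrt T$ stands for the diffraction length $\sqrt{\hbar T/m}$.

Atoms pass independently. If the record left by one atom has probability density $n_\varepsilon$, its Fisher information is
\begin{equation}
F=\int\frac{(\partial_\varepsilon n)^2}{n}\quad ,\qquad \delta=F^{-1/2}\quad ,
\end{equation}
evaluated at $\varepsilon=0$. The Cram\'er--Rao bound is $\delta/\sqrt N$, where $N$ counts all entering atoms, including those lost later.

In the scattering length approximation, the QR amplitude at normal wave number $k$ has the modulus
\begin{equation}
|r(k)|=e^{-2kb}\quad .
\label{eq:law}
\end{equation}
For H and $\Hbar$ on silica, $b\approx14.5$~nm \cite{Dufour2013}.

\subsection{Modeling of mirrors, absorbers and detectors}
\label{sec:model}

The source emits a state with rms position and momentum spreads $\sigma_x$ and $\sigma_k$. The apparatus may contain any number of elements of two kinds. Both are characterized by a length $b_*$.

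\emph{Walls.} A wall is a complex potential $U_j(x,t)$, smooth and bounded in $x$, with absorptive part $W_j=-\operatorname{Im}U_j\ge0$ and
\begin{equation}
|\partial_xU_j|\le W_j/b_*\quad .
\label{eq:wall}
\end{equation}
This describes mirrors of arbitrary profile and length in the scattering length approximation. Appendix~\ref{app:wall} gives a wall that reproduces Eq.~(\ref{eq:law}) and the known widths of WGS and GQS exactly, with $b_*=0.98\,b$. Absorbers that vary on a scale larger than $b_*$ are walls too. The experimenter may record on which wall an atom is lost, and where along the beam. This is the annihilation signal used in ref.~\cite{Source}.

\emph{Facets.} A facet is a short flat mirror with an arbitrary amplitude $r(k)$, such as the exact Casimir--Polder amplitude. It acts at a time $t_j$ on the beam that hits it, by the usual image construction (Appendix~\ref{app:facet}). Its edges are not illuminated. Thus the beam that hits it and the beams that miss it occupy separate regions of phase space, before and after the reflection, and are treated as orthogonal channels. The atoms lost on each facet may be counted. We require
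\begin{equation}
b_*\le\inf_{k>0}\frac{1-|r(k)|^2}{4k\,|r(k)|}\quad .
\label{eq:bstar}
\end{equation}
For the law (\ref{eq:law}), the right-hand side is $\inf_k\sinh(2kb)/(2k)=b$.

At $t=T$, a detector records the position of each surviving atom with a Gaussian error of rms $s$. We denote by $P_d$ the probability of reaching it, and by $dP(t)$ the probability of being lost in the interval $dt$.

Laser pulses, lossless lenses and gratings with sharp illuminated edges are outside this class.

\subsection{A general bound on the statistical sensitivity}

Let $w(t)$ be any quadratic polynomial with $\ddot w=-1$, and let $B=w(0)\,p-\dot w(0)\,x$. For every apparatus of Section~\ref{sec:model} and every initial state,
\begin{equation}
\sqrt F\le\left[4\operatorname{Var}B+\frac1{b_*^2}\int_0^Tw(t)^2\,dP(t)+P_d\,\frac{w(T)^2}{s^2}\right]^{1/2}+2\sum_{\rm facets}|\dot w(t_j)|\,\ell_j\quad .
\label{eq:bound}
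\end{equation}
The variance is taken in the initial state. The length $\ell_j$, defined in Eq.~(\ref{eq:ell}), is of the order of the beam width at facet $j$. If $w(T)=0$, the detector term is absent and $s$ may vanish.

To prove Eq.~(\ref{eq:bound}), it suffices to treat pure states, since a mixed beam only adds a spectator index to all norms. We repeatedly use one elementary fact. If $n=|A|^2$, then for any real function $\zeta$,
\begin{equation}
\frac{(\partial_\varepsilon n)^2}{n}=\frac{4\,[\operatorname{Re}(A^*\partial_\varepsilon A)]^2}{|A|^2}\le4\,|\partial_\varepsilon A+i\zeta A|^2\quad .
\label{eq:phase}
\end{equation}
We also use the fact that discarding part of a record cannot increase $F$.

\subsubsection{The falling frame}

Multiply the wave function by
\begin{equation}
M_\varepsilon(t)=\exp\left[i\varepsilon\,(wp-\dot wx)\right]\quad .
\label{eq:M}
\end{equation}
One has $MxM^\dagger=x+\varepsilon w$ and $MpM^\dagger=p+\varepsilon\dot w$. Up to a scalar, $i\dot MM^\dagger=-\varepsilon(\dot wp+x)$. The terms $\varepsilon x$ and $\varepsilon\dot wp$ therefore cancel, and the new Hamiltonian is, up to a scalar,
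\begin{equation}
H_\varepsilon=\frac{p^2}2+\sum_jU_j(x+\varepsilon w(t),t)\quad .
\end{equation}
The force has been replaced by a displacement of the optical elements. Let $\psi$ be the transformed wave function and $\chi=\partial_\varepsilon\psi$, both at $\varepsilon=0$. Then
\begin{equation}
\partial_t\chi=-iH_0\chi-iw\sum_j(\partial_xU_j)\,\psi\quad .
\label{eq:chi}
\end{equation}
After removal of an irrelevant constant phase, $\chi(0)=i(B-\langle B\rangle)\psi(0)$, so that $\|\chi(0)\|^2=\operatorname{Var}B$.

\subsubsection{The balance of information and losses}

Define $\xi_j=w\,\partial_xU_j/(2W_j)$, with $\xi_j=0$ where $W_j=0$. Eq.~(\ref{eq:chi}) gives
\begin{equation}
\frac{d}{dt}\|\chi\|^2=-\sum_j\int2W_j\left[|\chi|^2+2\operatorname{Re}(\chi^*i\xi_j\psi)\right]dx\quad .
\end{equation}
We complete the square and use $|\xi_j|\le|w|/(2b_*)$:
\begin{equation}
\frac{d}{dt}\|\chi\|^2+\sum_j\int2W_j\,|\chi+i\xi_j\psi|^2dx=\sum_j\int2W_j\,|\xi_j\psi|^2dx\le\frac{w^2}{4b_*^2}\,\frac{dP}{dt}\quad .
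\label{eq:balance}
\end{equation}

The second term on the left accounts for the annihilation signal. The density of losses on wall $j$ is $|A_j|^2$, with $A_j=\sqrt{2W_j(x+\varepsilon w,t)}\,\psi$. Since $2W_j\,i\xi_j=w\,\partial_xW_j+iw\,\partial_x\operatorname{Re}U_j$, we have
\begin{equation}
\sqrt{2W_j}\,(\chi+i\xi_j\psi)=\partial_\varepsilon A_j+i\zeta_jA_j\quad ,\qquad \zeta_j=\frac{w\,\partial_x\operatorname{Re}U_j}{2W_j}\quad .
\label{eq:lossvector}
\end{equation}
The function $\zeta_j$ is real, so Eq.~(\ref{eq:phase}) applies.

Appendix~\ref{app:facet} shows that a facet obeys the same balance as Eq.~(\ref{eq:balance}), apart from an additional source term of norm $|\dot w(t_j)|\,\ell_j$.

Let $Z$ be the vector formed by $\chi(T)$, the functions (\ref{eq:lossvector}) of $(j,x,t)$, and their analogues for the facets. It depends linearly on $\chi(0)$ and on the source terms. Any vector added to $\chi$ at an intermediate time contributes to $Z$ with unchanged norm, because what leaves $\chi$ enters the loss channels. Integration of Eq.~(\ref{eq:balance}) and the triangle inequality give
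\begin{equation}
\|Z\|\le\left[\operatorname{Var}B+\frac1{4b_*^2}\int_0^Tw^2dP\right]^{1/2}+\sum_{\rm facets}|\dot w(t_j)|\,\ell_j\quad .
\label{eq:Z}
\end{equation}

\subsubsection{The detector}

The detector reads $Y=x+\varepsilon w(T)+\text{noise}$, where $x$ is the position in the falling frame. Suppose that $x$ is recorded in addition to $Y$. By Eq.~(\ref{eq:phase}), the information in $x$ and in the losses is at most $4\|Z\|^2$. Given $x$, the variable $Y$ is Gaussian and carries the information $w(T)^2/s^2$. Hence
\begin{equation}
F\le4\|Z\|^2+P_d\,w(T)^2/s^2\quad .
\label{eq:FZ}
\end{equation}
Eqs.~(\ref{eq:Z}) and (\ref{eq:FZ}) prove Eq.~(\ref{eq:bound}).

\subsection{Optimization of the bound}

The initial position and velocity of the falling frame are free. Put $\Lambda=\sigma_x+\sum_j\ell_j$. We use $\sqrt{\operatorname{Var}B}\le|w(0)|\sigma_k+|\dot w(0)|\sigma_x$ and $\int dP+P_d=1$.

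\emph{Collimated beam, detector with $s\ge b_*$.} The Chebyshev polynomial $w=t(T-t)/2-T^2/16$ has $|w|\le T^2/16$ and $|\dot w|\le T/2$. The loss and detector terms together are at most $(T^2/16b_*)^2$, so
\begin{equation}
\sqrt F\le\frac{T^2}{16\,b_*}+\frac{T^2\sigma_k}8+T\Lambda\quad .
\label{eq:16}
\end{equation}

\emph{Collimated beam, any detector.} Take $w=(T-t)[t-(3-2\sqrt2)T]/2$. It vanishes at $T$, and satisfies $|w|\le T^2/(6+4\sqrt2)$ and $|\dot w|\le(2-\sqrt2)T$. Thus
\begin{equation}
\sqrt F\le\frac{T^2}{(6+4\sqrt2)\,b_*}+0.18\,T^2\sigma_k+1.2\,T\Lambda\quad .
\label{eq:12}
\end{equation}

\emph{Any divergence, any detector.} The choice $w=t(T-t)/2$ gives
\begin{equation}
\sqrt F\le\frac{T^2}{8\,b_*}+T\Lambda\quad .
\label{eq:8}
\end{equation}

In ordinary units, the corrections are small when
\begin{equation}
2b_*\sigma_k\ll1\quad ,\qquad 16\,b_*\Lambda\ll\hbar T/m\quad .
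\end{equation}
For micrometer-sized WGS of H or $\Hbar$, $2b_*\sigma_k$ is typically 0.1 or less. Eq.~(\ref{eq:16}) is the left-hand side of Eq.~(\ref{eq:main}). For a beam with several longitudinal velocities, the bounds on $F$ are averaged over $T$.

Eq.~(\ref{eq:8}) has a simple meaning. The sagitta of the additional free-fall parabola is $\varepsilon T^2/8$, and one atom cannot measure it to better than $b_*$. In particular, reducing the effective gravity, or the curvature of the mirror, improves the limit only insofar as it allows a longer $T$.

\section{Mirror schemes that approach the limit}
\label{sec:schemes}

\subsection{Interference of two beams}

Consider two mutually coherent Gaussian beams A and B, with the same initial rms width $\sigma$. They are guided by facets along the trajectories $x_A(t)$ and $x_B(t)$, and cross at the detector with a momentum difference $q$. Their rms width there is $\sigma_T=(\sigma^2+T^2/4\sigma^2)^{1/2}$. Let $\eta_A$ and $\eta_B$ be their survival probabilities. We choose the initial intensities so that the detected intensities are equal. Then
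\begin{equation}
P_d=\frac{2\eta_A\eta_B}{\eta_A+\eta_B}\quad .
\end{equation}
Appendix~\ref{app:two} shows that
\begin{equation}
F\ge P_d\,\Phi^2\left(1-\sqrt{1-e^{-q^2s^2}}\right)\quad ,\qquad \Phi=\int_0^T(x_A-x_B)\,dt\quad ,
\label{eq:two}
\end{equation}
up to terms exponentially small in $q^2\sigma_T^2$ and corrections that vanish with $b/\sigma$. Here $\varepsilon\Phi$ is the usual interferometer phase \cite{Storey1994}.

For limits at large $T$, we take $\sigma^2=T/2$. Then $\sigma_T=\sqrt T$, $b\sigma_k\to0$ and $\Lambda=O(\sqrt T)$, so the corrections in Eq.~(\ref{eq:16}) also vanish in relative terms.

\subsection{A scheme with two or three facets}
\label{sec:three}

The beams enter parallel to the axis through two apertures, A at $x=0$ and B at $x=D$. The distance is $D=2\nu\sigma$, where $\nu$ is the clearance in beam widths. For $\nu=4$, a fraction of about $3\cdot10^{-5}$ of a beam lies beyond each edge. All facets face upward and can belong to one substrate.

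The first facet has slope $u/2$ and rises from $x=-D/2$ at $t=0$ to $x=D/2$ at $t_0=2D/u$. It gives beam A the transverse velocity $u$, while B passes above it. The beams cross at $t_0$.

The second facet has slope $u$ and lies in the path of B at $t_2=(t_0+t_c)/2$, far below A. It gives B the velocity $2u$. The beams cross again at $t_c$.

\subsubsection{Two facets and a fine detector}

Place the detector at this crossing, so that $t_c=T$ and $q=u$. The area between the trajectories is
\begin{equation}
\Phi=\frac u4\left[(T-t_0)^2-\frac32\,t_0^2\right]\quad .
\label{eq:area}
\end{equation}
The normal wave numbers are $u/2$ and $u$. For $u=1/(2b)$, Eq.~(\ref{eq:law}) gives $\eta_A=e^{-1}$, $\eta_B=e^{-2}$ and $P_d=2/(e+e^2)$. For $s\ll2b$ and $t_0\ll T$, Eq.~(\ref{eq:two}) gives
\begin{equation}
\delta\le\sqrt{32\,(e+e^2)}\;\frac b{T^2}\approx\frac{18.0\,b}{T^2}\quad .
\label{eq:18}
\end{equation}
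This is within a factor $1.55$ of the limit $11.66\,b/T^2$ of Eq.~(\ref{eq:12}).

\subsubsection{Three facets and a coarse detector}

A third facet widens the fringes. Fix any small $q>0$ and put $D'=2\nu\sigma_T$. At $t_3=t_c+D'/u$, beam B is above A by $D'$. There, a facet of slope $(3u+q)/2$ gives A the velocity $2u+q$. Its half-length is $D'/(u+q)$, and B clears its leading edge by more than $\nu\sigma_T$. The beams meet at $T=t_3+D'/q$.

At fixed $q$ and $\nu$, both $t_0$ and $T-t_c$ are $O(\sqrt T)$. Hence $\Phi=(uT^2/4)[1+O(T^{-1/2})]$. The survival probabilities are $\eta_A=e^{-(4u+2q)b}$ and $\eta_B=e^{-4ub}$. We let $T\to\infty$ and then $q\to0$ in Eq.~(\ref{eq:two}). For any fixed resolution $s$, the lower bound on $F/T^4$ tends to $(u^2/16)\,e^{-4ub}$. This is largest at $u=1/(2b)$, where
\begin{equation}
\delta\le\frac{8e\,b}{T^2}\,[1+o(1)]\quad .
\label{eq:8e}
\end{equation}
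This proves the right-hand side of Eq.~(\ref{eq:main}). The limit is approached when $\sqrt{\hbar T/m}$ is much larger than both $b$ and $s$.

The reflections used here have $kb=1/4$ or $1/2$, where a real mirror departs somewhat from Eq.~(\ref{eq:law}). The limiting results do not depend on this. Each facet can be replaced by $n$ consecutive facets that share its deflection equally, with larger clearances $D$ and $D'$ that remain $O(\sqrt T)$. Since $|r(k)|=1-2kb+o(k)$, the survival probabilities tend to the values above as $n\to\infty$. Such a chain is a short whispering gallery. The nearly optimal mirror thus concentrates its curvature at the entrance, the middle and the exit, which are the three extrema of the Chebyshev polynomial.

\subsection{Optimality among arrangements of flat facets}

Suppose that the apparatus contains only facets obeying Eq.~(\ref{eq:law}). Suppose also that the source emits orthogonal beams, each of which meets its own fixed sequence of facets. The number of beams and facets is arbitrary. Then
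\begin{equation}
\sqrt F\le\frac{T^2}{8e\,b}+\frac{T^2}{16\,s}+\frac{T^2\sigma_k}8+T\Lambda\quad .
\label{eq:sharp}
\end{equation}
For $s\gg b$, the constant $8e$ in Eq.~(\ref{eq:8e}) is therefore the exact optimum of this class.

Indeed, free flight and facets map momentum one-to-one. A component with a given initial momentum receives definite momentum transfers $\kappa_j$, and its amplitude is reduced by $e^{-bK}$, where $K=\sum_j|\kappa_j|$. By Eq.~(\ref{eq:dS}), the main source terms add $i\sum_jw(t_j)\kappa_j\,\psi$ to $\chi$. This is a pure phase in momentum space, and Eq.~(\ref{eq:phase}) removes it from every loss channel. Its contribution to $\chi(T)$ has norm at most
\begin{equation}
\max|w|\;\sup_KKe^{-bK}=\frac{\max|w|}{e\,b}\quad .
\end{equation}
The other contributions to $Z$ are $\chi(0)$ and the terms $|\dot w(t_j)|\ell_j$. Eq.~(\ref{eq:FZ}), with the Chebyshev polynomial, gives Eq.~(\ref{eq:sharp}).

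\subsection{A scheme for an arbitrary mirror material}

Eq.~(\ref{eq:8}) is attained within $e/2$ for any smooth reflectivity curve with $|r|<1$. Let $b_*$ equal the infimum in Eq.~(\ref{eq:bstar}). Choose a wave number $k$ at which the infimum is reached or closely approached, and put $\rho=|r(k)|$.

The source emits two beams from the same point, with momenta $\pm nk$. Near $t=T/2$, each beam is turned back by $n$ facets, all at normal wave number $k$. The beams cross on a detector that resolves their fringes. For large $T$, $\Phi=nkT^2/2$ and $P_d=\rho^{2n}$. Using $4k=(1-\rho^2)/(\rho b_*)$, we obtain
\begin{equation}
\sqrt F\ge\frac{T^2}{8\,b_*}\,h_n(\rho)\,[1+o(1)]\quad ,\qquad h_n(\rho)=n\rho^{n-1}(1-\rho^2)\quad .
\end{equation}

Choose $n$ so that $(n-1)/n\le\rho\le n/(n+1)$. The function $h_n$ is log-concave, so its minimum on this interval is at an endpoint. At the left endpoint it equals $h_{n-1}$ at its right endpoint, or 1 if $n=1$. At the right endpoint, with $z=1/(n+1)$,
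\begin{equation}
\ln h_n=\ln\!\left[2\left(1-\frac z2\right)(1-z)^{(1-z)/z}\right]=\ln\frac2e+\sum_{j\ge1}\frac{z^j}{j}\left(\frac1{j+1}-\frac1{2^j}\right)\ge\ln\frac2e\quad .
\end{equation}
Thus $h_n\ge2/e$. For every material, with unrestricted divergence and resolution,
\begin{equation}
\frac{8\,b_*}{T^2}\;\lesssim\;\delta_{\rm opt}\;\lesssim\;\frac{4e\,b_*}{T^2}\quad .
\label{eq:material}
\end{equation}
The length $b_*$ is therefore the figure of merit of a mirror material for force measurements. It takes the place of the effective critical energy of ref.~\cite{Source}, whose definition depends on a chosen number of bounces.

\section{Measurements with hydrogen and antihydrogen}
\label{sec:H}

\subsection{Comparison with the proposed whispering galleries}

In the galleries of ref.~\cite{Source}, an absorber selects states that stay within a height $\Delta H$ of the mirror. We neglect their tails above this height. For a force acting along the mirror, any state so confined and any detector give
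\begin{equation}
\delta\ge\frac{\hbar}{m\,\Delta H\,T}\quad ,
\label{eq:floor}
\end{equation}
even if annihilations are recorded (Appendix~\ref{app:floor}). This floor is generous to the galleries, since it allows an ideal superposition and an ideal readout. The ratio of Eq.~(\ref{eq:floor}) to Eq.~(\ref{eq:18}) is $\hbar T/(18\,m\,b\,\Delta H)$, which grows linearly with $T$.

Table~\ref{tab} uses the velocities, mirror lengths and material of ref.~\cite{Source}. The two-facet values include the losses and the finite-size factor of Eq.~(\ref{eq:area}), with $\nu=4$. Ideal detectors are assumed in both columns.

\begin{table}[ht]
\caption{Uncertainty $\delta$ per entering atom, in m/s$^2$, for silica with $b_*=b=14.5$~nm. The last column is the leading term of Eq.~(\ref{eq:12}).}
\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
 & $v$ (m/s) & $T$ & $\Delta H$ ($\mu$m) & gallery floor & $\sigma$ ($\mu$m) & two facets & limit\\
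\hline
H & 120 & 2.5 ms & 30 & 0.84 & 5 & 0.043 & 0.027\\
H & 120 & 2.5 ms & 60 & 0.42 & 5 & 0.043 & 0.027\\
$\Hbar$ & 7400 & 135 $\mu$s & 7 & 67 & 1 & 16 & 9.3\\
\end{tabular}
\end{ruledtabular}
\end{table}

The uncertainty decreases by a factor of at least 4 for $\Hbar$, and by about 10 to 20 for H. A 10\% measurement of the gravitational acceleration of $\Hbar$ needs about 270 entering atoms with two facets. The proposed gallery needs at least 4600.

In the H proposal, the pattern also falls during a flight of 5~m after the mirror. Including this flight lowers the floor for $\Delta H=60~\mu$m to $0.045$~m/s$^2$ (Appendix~\ref{app:floor}). Two facets spread over the same total length would give $1.3\cdot10^{-4}$~m/s$^2$, although the large nominal phase would then demand a very precise knowledge of each atom's velocity.

\subsection{Requirements on the beam and the detector}

The optimal velocity transfer is $u=\hbar/(2mb)=2.2$~m/s. For $\Hbar$, the facets are inclined by 0.15 and 0.29~mrad, and the beams separate by up to 0.15~mm. The entrance apertures are $D=8~\mu$m apart. For H, $D=40~\mu$m. The required transverse coherence is thus comparable to that assumed across the slit in ref.~\cite{Source}.

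With two facets, the fringe period is $4\pi b=0.18~\mu$m. By Eq.~(\ref{eq:two}), a resolution $s=3$~nm costs 10\% of the information. This is the projected resolution of a $0.6~\mu$m annihilation sensor \cite{Berghold2025} inclined at 5~mrad to the beam. The third facet relaxes this requirement, at the cost of the additional flight time $D'/q$.

\subsection{Comparison with the single-bounce gravimeter}

For $T=0.3$~s, ref.~\cite{Guyomard1} reports $g^2F\approx10^9$, that is, $\delta\approx3\cdot10^{-4}$~m/s$^2$. For the same time and silica mirrors, Eq.~(\ref{eq:18}) gives $\delta\approx2.9\cdot10^{-6}$~m/s$^2$, or $g^2F\approx10^{13}$. Eq.~(\ref{eq:12}) shows that no further optimization within our class can improve this $\delta$ by more than a factor $1.55\,b/b_*$.

This comparison concerns the information per atom at equal time and material. The two-facet scheme needs a different source and beams separated by 0.3~m, so it cannot simply be inserted in the chamber considered in ref.~\cite{Guyomard1}.

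\section{Measurements with muonium}
\label{sec:Mu}

Let the atom decay with lifetime $\tau$, independently of its motion, and let the position of the decay be unobserved. Revealing the decay time $t$ can only increase $F$. If $t<T$, the record is that of an apparatus of duration $t$, with a final detector of resolution $s=\infty$. If $t>T$, it is the record of the full apparatus. In both cases, Eq.~(\ref{eq:16}) holds with $T$ replaced by $t$. Keeping the leading term, we find for an apparatus of any length
\begin{equation}
F\lesssim\int_0^\infty\frac{dt}\tau\,e^{-t/\tau}\left(\frac{t^2}{16\,b_*}\right)^2=\frac{3\,\tau^4}{32\,b_*^2}\quad ,\qquad \delta\gtrsim\frac{3.27\,b_*}{\tau^2}\quad .
\label{eq:decay}
\end{equation}

For the schemes of Section~\ref{sec:three}, $F\propto T^4e^{-T/\tau}$, which is largest at $T=4\tau$. Three facets then give $\delta=10.0\,b/\tau^2$. Two facets with a fine detector give $8.3\,b/\tau^2$. The same averaging applied to Eq.~(\ref{eq:floor}) gives $\delta\ge\hbar/(\sqrt2\,m\,\Delta H\,\tau)$ for a gallery of any length.

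As an illustration, take $b_*=b=5$~nm, obtained from the silica value by the scaling $b\propto\sqrt m$ of the retarded potential. With $\tau=2.2~\mu$s, Eq.~(\ref{eq:decay}) gives $3.4\cdot10^3$~m/s$^2$ and three facets give $1.0\cdot10^4$~m/s$^2$. The floor for the eight-state gallery of ref.~\cite{Source}, with $\Delta H=5.6~\mu$m, is $3.2\cdot10^4$~m/s$^2$. Under these assumptions, a 10\% measurement of Mu gravity needs more than $10^7$ entering atoms with any mirror profile. We do not address the difficult problem of detecting the Mu pattern.

\section{Conclusion}

We have bounded the sensitivity to a uniform force over all mirror profiles and initial states, including the annihilation signal, and have given mirrors that come within $e/2$ of the bound. The optimum scales as $b/T^2$. It is approached by mirrors whose curvature is concentrated at a few points. For arrangements of flat facets with a collimated beam and a coarse detector, the constant $8e$ is exact. Whether a more general apparatus can close the remaining factor $e/2$ is open.

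Continuously curved mirrors are covered in the scattering length approximation, which is also the model of ref.~\cite{Source}. The exact Casimir--Polder amplitude is covered for separate reflections from facets, and we have not evaluated Eq.~(\ref{eq:bstar}) numerically for real materials. For neutrons, the losses per reflection are so small that the bound is weak.

The results are statistical and refer to atoms that enter the apparatus. Grating interferometers \cite{Antognini2018} lie outside our class and can accept a much larger part of an incoherent beam. Finally, every scheme considered here measures the fall relative to its mirrors, so their geometry must be known on the scale of the sagitta to be detected.

\appendix

\section{A Wall with a Given Scattering Length}
\label{app:wall}

Complex exponential potentials have been used before to model absorbing surfaces \cite{Voronin2005}. For a mirror below the beam, take
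\begin{equation}
U(x,t)=U_0(t)\,e^{-i\varphi}\,e^{-[x-X(t)]/d}\quad ,\qquad \varphi=b/d<\pi/2\quad .
\end{equation}
Here $U_0(t)\ge0$ is constant along the mirror and zero elsewhere. The real part of the scattering length is absorbed in $X(t)$. We have $W=|U|\sin\varphi$ and $|\partial_xU|=|U|/d$, so Eq.~(\ref{eq:wall}) holds with
\begin{equation}
b_*=d\,\sin(b/d)\quad .
\end{equation}
The choice $d=3b$ gives $b_*=0.98\,b$. For silica, $d$ is then 44~nm, much smaller than the WGS sizes in ref.~\cite{Source}. To make $U$ bounded, one replaces $e^{-y}$ by $1/(e^y+\epsilon_0)$ with an arbitrarily small $\epsilon_0$. This preserves Eq.~(\ref{eq:wall}).

The potential is a real repulsive wall translated by $x\to x+ib$. Its solutions are the translated solutions of the real wall, which still decay inside the mirror. The scattering state $e^{-ikx}+r_0e^{ikx}$, with $|r_0|=1$, becomes $e^{kb}(e^{-ikx}+r_0e^{-2kb}e^{ikx})$. This is Eq.~(\ref{eq:law}).

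In the frame of a mirror with constant effective acceleration $a$, the same translation changes $ax$ into $ax+iab$. Every level therefore acquires the imaginary part $-ab$, that is, the width $\Gamma=2mab$. This is the known width of GQS and WGS in the scattering length approximation \cite{Voronin2011}.

\section{Reflection from a Facet}
\label{app:facet}

A facet of slope $c$, passing through $X$ at time $t_j$, acts on the beam that hits it as
\begin{equation}
S=J\,r\quad ,\qquad (J\psi)(x)=e^{2ic(x-X)}\,\psi(2X-x)\quad ,
\end{equation}
where $r=r(|c-p|)$. For a complete reflection at $\varepsilon=0$, this is the exact scattering operator. Treating it as instantaneous neglects only the action of $\varepsilon$ during the reflection.

The operator $J$ is unitary, with $pJ=J(2c-p)$ and $xJ=J(2X-x)$. In the falling frame, $S$ becomes $M_\varepsilon SM_\varepsilon^\dagger$. Its derivative is
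\begin{equation}
i\,[wp-\dot wx,\,S]=iw\,S\kappa-i\dot w\,J\left[2(X-x)\,r+i\,\partial_pr\right]\quad ,\qquad \kappa=2(c-p)\quad .
\label{eq:dS}
\end{equation}

The lost atoms have the momentum amplitude $\theta(p+\varepsilon\dot w)\,\psi(p)$, where $\theta=(1-|r|^2)^{1/2}$. Their number is a marginal of this distribution. By Eq.~(\ref{eq:phase}), the corresponding component of $Z$ may be taken as $\theta(\chi+i\zeta\psi)+\dot w(\partial_p\theta)\psi$, for any real $\zeta(p)$.

The terms proportional to $\dot w$ in the two channels form a source of norm $|\dot w|\,\ell_j$, where
\begin{equation}
\ell_j^2=\left\|\left[2(X-x)\,r+i\,\partial_pr\right]\psi\right\|^2+\left\|(\partial_p\theta)\,\psi\right\|^2\quad .
\label{eq:ell}
\end{equation}
For a beam much wider than $b$, this length is about twice its rms distance from the facet at $t_j$, multiplied by the norm of the reflected wave.

For the remaining terms, choose $\zeta=-w\kappa|r|^2/\theta^2$. The cross terms cancel, and at each momentum
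\begin{equation}
|r|^2\,|\chi+iw\kappa\psi|^2+\theta^2\,|\chi+i\zeta\psi|^2=|\chi|^2+\frac{w^2\kappa^2|r|^2}{\theta^4}\;\theta^2|\psi|^2\quad .
\end{equation}
Since $|\kappa|=2k$, Eq.~(\ref{eq:bstar}) gives $|\kappa r|/\theta^2\le1/(2b_*)$. The last term is thus at most $w^2/(4b_*^2)$ times the density of lost atoms, as in Eq.~(\ref{eq:balance}).

\section{Sensitivity of Two Gaussian Beams}
\label{app:two}

We work in the original frame, and first take $r$ constant over the momentum width of each beam. Free flight and $J$ preserve Gaussian beams. With $x$ measured from the crossing point, the beams at $t=T$ are
\begin{equation}
\psi_j=C_j\,e^{ip_jx}\,\Omega(x)\quad ,\qquad \Omega(x)\propto\exp\left[-\frac{x^2}{4\sigma^2+2iT}\right]\quad ,
\end{equation}
with $\|\Omega\|=1$, $|C_j|^2=P_d/2$ and $q=p_A-p_B$.

First-order perturbation theory gives $\partial_\varepsilon\psi_j=-i\int\hat x_j(t)\,dt\;\psi_j$. Here $\hat x_j(t)$ is the position operator along path $j$, expressed through $x$ and $p$ at time $T$. It is linear in these operators, and its mean is the classical trajectory. For a Gaussian, $(p-p_j)\psi_j$ is proportional to $x\psi_j$. Hence
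\begin{equation}
\partial_\varepsilon\psi_j=-i\left[\int_0^Tx_j(t)\,dt+\mu_jx\right]\psi_j
\end{equation}
for some complex constants $\mu_j$. With the fringe phase $\alpha=qx+\alpha_0$, the density and its derivative are
\begin{equation}
n=P_d\,|\Omega|^2\,(1+\cos\alpha)\quad ,\qquad \partial_\varepsilon n=P_d\,|\Omega|^2\left[\Phi\sin\alpha+x\,h(\alpha)\right]\quad ,
\end{equation}
where $h$ is a trigonometric polynomial of degree one.

For any function $f$ of the record, the Cauchy--Schwarz inequality gives $F\ge(\partial_\varepsilon\langle f\rangle)^2/\langle f^2\rangle$. Let $V=e^{-q^2s^2/2}$. We take $f=\sin\alpha/(1+V\cos\alpha)$ at the recorded position, and $f=0$ for lost atoms.

The average of $e^{ilqx}$ over $|\Omega|^2$ is $e^{-l^2q^2\sigma_T^2/2}$. The average of $x\,e^{ilqx}$ vanishes for $l=0$ and is exponentially small otherwise. Up to exponentially small terms, the term $x\,h(\alpha)$ therefore drops out, and the other averages become averages over one fringe. The detector noise multiplies the first harmonic by $V$. We obtain
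\begin{equation}
\partial_\varepsilon\langle f\rangle=P_d\,\Phi\,V\,I\quad ,\qquad \langle f^2\rangle=P_d\,I\quad ,
\end{equation}
where
\begin{equation}
I=\int_0^{2\pi}\frac{d\alpha}{2\pi}\,\frac{\sin^2\alpha}{1+V\cos\alpha}=\frac{1-\sqrt{1-V^2}}{V^2}\quad .
\end{equation}
This gives Eq.~(\ref{eq:two}).

The variation of $r$ over the beam changes $\psi_j$ and $\partial_\varepsilon\psi_j$ by a relative amount $O(b/\sigma)$ in norm. Since $f$ is bounded for $V<1$, the correction to the bound vanishes with $b/\sigma$. The limit $V\to1$ is taken last.

\section{Sensitivity of a Confined Gallery}
\label{app:floor}

We again work in the original frame, in which the perturbation is $\varepsilon x$. Subtracting a function of time from it changes only a phase. The source term for $\chi$ may thus be taken as $-i[x-X(t)-\Delta H/2]\psi$. For a wave confined to the layer, its norm is at most $\Delta H/2$.

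Each contribution to $\chi$ reaches $Z$ with unchanged norm, so $\|Z\|\le\Delta H\,T/2$. Eq.~(\ref{eq:phase}) holds in any measurement basis. Hence $\sqrt F\le2\|Z\|\le\Delta H\,T$, which is Eq.~(\ref{eq:floor}).

Suppose that a free flight of duration $T_f$ follows, ending on a position-sensitive detector. Apply Eq.~(\ref{eq:M}) to this flight alone, with $w$ vanishing at both of its ends. This adds to $\chi$ a vector of norm at most $T_f\,\Delta H/4$, and nothing further. The floor becomes
\begin{equation}
\delta\ge\frac{\hbar}{m\,\Delta H\,(T+T_f/2)}\quad .
\end{equation}

\end{document}
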